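\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comment}{Comment}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\WLO}{WLO}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\ct}{{\mathfrak t}}
\newcommand{\cG}{{\mathfrak g}}
\newcommand{\ck}{{\mathfrak k}}
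\newcommand{\face}{{\mathfrak F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{General links and the Chern-Simons path integral\\ in the torus gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015 Hahn evaluated a rigorous simplicial version of the torus gauge fixed
Chern-Simons path integral for torus knots in $S^2\times S^1$. His evaluation does not
extend to links whose projection has transversal crossings. We construct a lattice
version of the same path integral on $\Sigma\times S^1$, for $\Sigma$ of any genus.
For $G=SU(n)$ and the defining representation we prove that it gives the normalized
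Reshetikhin-Turaev invariant of \emph{every} framed link. The lattice action contains one
finite renormalization constant, and we show that isotopy invariance forces its value.
For arbitrary $G$ and arbitrary colors we prove the same equality for all links lying on
disjoint separating vertical tori. Finally, we prove Hahn's conjecture that his own
torus knot formulas are Reshetikhin-Turaev invariants.
\end{abstract}

\section{Introduction}\label{sec1}

Let $G$ be a simple, simply-connected, compact Lie group and $\Sigma$ a closed, connected,
oriented surface. Witten's path integral \cite{Wi} for a colored framed link $L$ in
$\Sigma\times S^1$ is expected to equal the Reshetikhin-Turaev invariant $RT(L)$
\cite{RT,Tu}. In the torus gauge of Blau and Thompson \cite{BT} the path integral becomes
an iterated Gaussian integral. Hahn proposed to give it a meaning by replacing both
integrations with oscillatory integrals over finite-dimensional spaces. He evaluated the
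resulting expression for a class of links without double points \cite{Ha12a,Ha12b}, and
in \cite{Ha15} for torus knots in $S^2\times S^1$, possibly accompanied by one fiber.

Two problems remained. The first is Conjecture 1 in \cite{Ha15}, which says that the
torus knot formulas found there are Reshetikhin-Turaev invariants. The second is to
treat links whose projection to $\Sigma$ has transversal crossings, which is necessary
already for the figure-eight knot. It is suggested in Sec.~3.10 of \cite{Ha15} that this
needs a change in the discretization, and the later review \cite{Ha18} leaves the
agreement with $RT(L)$ for general links open.

In the present paper we introduce a modified discretization $\WLO_{norm}(L)$ of the
normalized path integral and prove the following results, each at every
non-trivial level.
\begin{itemize}
\item If $G=SU(n)$ and $L$ is \emph{any} framed link in $\Sigma\times S^1$, colored with
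the defining representation, then $\WLO_{norm}(L)=RT(L)/RT(\emptyset)$
(Theorem \ref{thm1}). In particular, the integral gives the Jones polynomial and the
$SU(n)$-specializations of the HOMFLY polynomial of all classical links, at the
relevant roots of unity.
\item For every $G$ and all colors the same equality holds if $L$ consists of fibers and
of torus links over disjoint separating curves in $\Sigma$ (Theorem \ref{thm2}). This
covers the links of the two main theorems of \cite{Ha15}.
\item Conjecture 1 in \cite{Ha15}, which concerns Hahn's own discretization, is true,
once a missing complex conjugation in one of his formulas is restored
(Corollary \ref{cor_conj}).
\end{itemize}

Our integral involves only classical objects: $\cG$-valued lattice fields, a local action,
and traces of products of exponentials in ordinary representations of $G$. The action
does not depend on the link. Two new ingredients make crossings tractable. The lattice
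holonomy is ordered according to the Gauss decomposition, and the off-diagonal part of
the action is divided by the constant $\frac k\pi\sin\frac\pi k=1+O(k^{-2})$. This
counterterm is put in by hand. We show that it is necessary and that no other positive
value is possible (Proposition \ref{propA}).

The paper is organized as follows. Sec.~\ref{sec2} fixes the notation and recalls the
heuristic formula which we want to realize. Sec.~\ref{sec3} defines the lattice
integral, and Sec.~\ref{sec4} provides the two facts about oscillatory integrals that we
need. In Sec.~\ref{sec5} we state the main theorems and evaluate the integral. In
Sec.~\ref{sec6} we identify the values with the Reshetikhin-Turaev invariants and
prove Hahn's conjecture. Sec.~\ref{sec7} lists what remains open, and the appendix deals
with the counterterm.

\begin{comment}
The general scheme (two oscillatory integrations followed by Poisson summation) is
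Hahn's, see also \cite{dHH}. The state sums which come out of the integral are known.
They are Turaev's shadow state sums \cite{Tu92,Tu}, with the face weights of
Jimbo, Miwa and Okado \cite{JMO} and Wenzl \cite{We}. Our ordering of the holonomy is
modelled on the factorization of exchange matrices in \cite{EV}, from where we also take
the normalization of intertwiners by leading terms. The matrices \eqref{eq_W} are the knot
operators of \cite{LLR,LP}, whose $SL(2,\bZ)$-covariance is used in \cite{BEM}. For
$SU(2)$ they were identified with Reshetikhin-Turaev operators in \cite{GU}. The new point
is that the crossing weights arise exactly from a rigorous Gaussian integral.

There are several other approaches to crossings. The temporal gauge is discussed
heuristically in \cite{MS}, and \cite{Aa} obtains an $R$-matrix to leading order. The
abelianization rules of \cite{NY} assign a factor of the form $q-q^{-1}$ to an exchange
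of weights, which is the role played here by the counterterm. The lattice theory of
\cite{BR} has quantum group valued fields from the outset. Recently Costello, Francis and
Gwilliam \cite{CFG} recovered the quantum link invariants in $\bR^3$ from the BV
quantization of Chern-Simons theory. Their result holds for all semisimple Lie algebras
but is a statement about formal power series, whereas ours concerns integrals at a fixed
integer level.
\end{comment}

\section{The heuristic path integral in the torus gauge}\label{sec2}

\subsection{Basic notation}

Let $\ct$ be the Lie algebra of a maximal torus of $G$, and write $\cG=\ct\oplus\ck$
orthogonally. The invariant scalar product $\la\cdot,\cdot\ra$ is normalized so that short
coroots have square length $2$. We use it to identify $\ct$ with $\ct^*$, and we extend it
bilinearly to $\cG_\bC$. The coroot lattice $\Gamma=\ker(\exp_{|\ct})$ is even, and its dual
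$\Lambda\supset\Gamma$ is the weight lattice. A representation $\lambda$ with weight
multiplicities $m_\lambda$ has the character
\[
\ch_\lambda(b):=\Tr_\lambda\exp(b)=\sum_{\alpha\in\Lambda}m_\lambda(\alpha)
e^{2\pi i\la\alpha,b\ra},\qquad b\in\ct .
\]
Irreducible representations are named by their highest weights. We write $\cW$ for the
Weyl group, $\rho$ for the half-sum of the positive roots, $P$ for the open fundamental
alcove, and $\ct_{reg}$ for the union of all open alcoves. The function
\[
\Delta(b):=\prod_{\alpha>0}2\sin(\pi\la\alpha,b\ra)
\]
is $\Gamma$-periodic and $\cW$-anti-invariant.

Fix an integer $k$ larger than the dual Coxeter number. As in \cite{Ha15}, $k$ plays the
role of the shifted level. For $r\in\bR$ put $\xi^r:=e^{\pi ir/k}$ and
$[r]:=\sin(\pi r/k)/\sin(\pi/k)$. Let
\[
\Lambda^k_+:=\{\eta\in\Lambda\mid\eta+\rho\in kP\},\qquad \cW_k:=\cW\ltimes k\Gamma .
\]
Every $x\in\Lambda\cap k\ct_{reg}$ is uniquely of the form $\tau(\eta+\rho)$ with
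$\tau\in\cW_k$ and $\eta\in\Lambda_+^k$. For $\eta,\eta'\in\Lambda_+^k$ we set
\[
\theta_\eta:=\xi^{|\eta+\rho|^2-|\rho|^2},\qquad
S_{\eta\eta'}:=c\sum_{\tau\in\cW}(-1)^\tau\xi^{-2\la\eta+\rho,\tau(\eta'+\rho)\ra},
\]
where $c$ is chosen so that $S$ is unitary and $S_{00}>0$. By Weyl's denominator formula
$S_{0\eta}$ is a fixed positive multiple of $\Delta((\eta+\rho)/k)$.

For $G=SU(n)$ we denote by $V=\bC^n$ the defining representation, by $\nu_1,\dots,\nu_n$
its weights and by $E_{ac}$ the matrix units. Then
$\la X,Y\ra=-\Tr(XY)/4\pi^2$ and $\la\nu_a,\nu_c\ra=\delta_{ac}-1/n$.

\subsection{The gauge fixed path integral}

Let $S^1=\bR/\bZ$ have the coordinate $t$, and give $\Sigma\times S^1$ the product
orientation. In the torus gauge a connection is $A_1d\sigma^1+A_2d\sigma^2+B\,dt$ with
$B:\Sigma\to\ct$. The action
$-k\pi\int\la A\wedge dA\ra+\frac13\la A\wedge[A\wedge A]\ra$ then becomes
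\begin{equation}\label{eq_Scont}
2\pi k\int\Bigl(\la A_1,(\partial_t+\ad B)A_2\ra-\la A_1,\partial_2B\ra
+\la A_2,\partial_1B\ra\Bigr)d\sigma^1d\sigma^2dt .
\end{equation}
Split $(A_1,A_2)$ into its $t$-independent $\ct$-valued part $A_c$ and a remainder
$\check A$. The action splits accordingly as $\check S(\check A,B)+S_c(A_c,B)$. The
heuristic formula of Sec.~2 in \cite{Ha15} for a link with components $l$ and colors
$\lambda_l$ is
\begin{multline}\label{eq_heur}
\WLO(L)\sim\sum_{y\in\Gamma}\int 1_{reg}(B)\Det(B)
\Bigl[\int\prod_l\Tr_{\lambda_l}\Hol_l\;d\mu_B(\check A)\Bigr]\\
\times e^{-2\pi ik\la y,B(\sigma_0)\ra}e^{iS_c(A_c,B)}DA_c\,DB .
\end{multline}
Here $\sigma_0\in\Sigma$ is a base point, $d\mu_B$ is the normalization of
$e^{i\check S}D\check A$, the factor $1_{reg}$ restricts $B$ to regular values, and $\Det(B)$ is
an alternating product of determinants over the $0$-, $1$- and $2$-forms on $\Sigma$. The
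residual Weyl symmetry may be fixed by prescribing the alcove of $B(\sigma_0)$,
cf.~Sec.~2.2 in \cite{Ha18}. Eq.~\eqref{eq_heur} motivates our definitions and is not used in
any proof.

\section{Lattice realization of $\WLO(L)$}\label{sec3}

\subsection{Lattices}

A \emph{lattice} $\cP$ is a non-empty finite family of oriented closed immersed curves in
$\Sigma$, in general position, such that each curve contains a double point and every
component of the complement is an open disc. We denote by $\face_0,\face_1,\face_2$ the sets of
vertices (double points), edges and faces. Each edge $e$ is oriented, so it has a left
face $\ell e$ and a right face $re$.

Near a vertex $v$ we draw both branches pointing upwards. \emph{Branch 1} runs from
south-west to north-east, and \emph{branch 2} from south-east to north-west. The four
faces at $v$ are called $v_W,v_N,v_E,v_S$. Thus the left and right faces of the four edges are
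\begin{equation}\label{eq_compass}
\begin{array}{c|cc}
&\text{incoming edge}&\text{outgoing edge}\\\hline
\text{branch 1}&(v_W,v_S)&(v_N,v_E)\\
\text{branch 2}&(v_S,v_E)&(v_W,v_N)
\end{array}
\end{equation}
The dual cell decomposition consists of tetragons, and the curves of $\cP$ are the cores
of strips of tetragons. These strips correspond to the simplicial ribbons of \cite{Ha15}.

We also fix $N\ge1$ and a face $\sigma_0$. The circle is replaced by the two staggered sets
$\bT_2:=\frac1N\bZ/\bZ$ and $\bT_1:=\frac1{2N}+\bT_2$.

\subsection{The basic spaces and the action}

Let $\cH_j:=\{a:\bT_j\to\cG\mid\sum_ta(t)\in\ck\}$ for $j=1,2$, and set
\[
\cB:=\Map(\face_2,\ct),\qquad \cA_c:=\Map(\face_1,\ct),\qquad
\check\cA:=\Map(\face_0,\cH_1\oplus\cH_2).
\]
All scalar products are obtained from $\la\cdot,\cdot\ra$ by summation. We write
$\check A=(A_1(v,t),A_2(v,t))$, and for $B\in\cB$ we put
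\[
dB(e):=B(\ell e)-B(re),\qquad \bar B(e):=\tfrac12(B(\ell e)+B(re)).
\]
For $b\in\ct$ the operator $\partial_t+\ad b$ is discretized by $D(b):\cH_2\to\cH_1$,
\[
(D(b)a)(t):=e^{\ad(b)/2N}a(t+\tfrac1{2N})-e^{-\ad(b)/2N}a(t-\tfrac1{2N}).
\]
Fix $z>0$, and let $\mathsf Z$ act as $1$ on $\ct$ and as $z$ on $\ck$. The lattice version of
\eqref{eq_Scont} is $\check S+S_c$, where
\begin{equation}\label{eq_Sdisc}
\check S:=2\pi k\sum_{v\in\face_0}\bigl\la A_1(v,\cdot),\mathsf Z^{-1}D(B(v_E))A_2(v,\cdot)\bigr\ra,
\qquad S_c:=-2\pi k\la A_c,dB\ra .
\end{equation}
We will use the notation
\[
z_k:=\tfrac k\pi\sin\tfrac\pi k,\qquad \zeta:=z/z_k .
\]

\begin{lemma}\label{lem_green}
Let $b\in\ct_{reg}$. Then $D(b)$ is invertible. Let $t_j\in\bT_j$, let $h\in(0,1)$ be congruent
to $t_1-t_2$, and put $s:=1-2h$. If $E$ is a root vector with
$\ad(b)E=\frac{2\pi i}k\beta E$, and if $\alpha\in\ct$, then
\[
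\bigl(D(b)^{-1}(E\delta_{t_1})\bigr)(t_2)=\frac{\xi^{-s\beta}}{\xi^\beta-\xi^{-\beta}}\,E,
\qquad
\bigl(D(b)^{-1}(\alpha(\delta_{t_1}-\tfrac1N))\bigr)(t_2)=-\frac s2\,\alpha .
\]
\end{lemma}

\begin{proof}
Apply $D(b)$ to the right-hand sides, viewed as functions of $t_2$. At a point $t\ne t_1$
the two values of $s$ involved differ by $2/N$, and we obtain $0$ and $-\alpha/N$. At $t=t_1$ the
values are $s=-1+1/N$ and $s=1-1/N$, and we obtain $E$ and $(1-1/N)\alpha$. The second
function has mean zero. Hence $D(b)$ is onto, and $\dim\cH_1=\dim\cH_2$.
\end{proof}

\subsection{Lattice links and their holonomies}

A \emph{lattice loop} is either a \emph{vertical} loop $\{\sigma\}\times S^1$, with $\sigma$ inside
a face $f$, or it is given by the following data:
\begin{itemize}
\item a cyclic sequence of edges $e_1,\dots,e_m$ running one or more times around a
curve of $\cP$. The loop passes the end point $v_p$ of $e_p$ on branch $j_p$;
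\item heights $t_p\in\bT_{j_p}$ and displacements $u_p\in\bR$ with
$u_p\equiv t_p-t_{p-1}\pmod 1$.
\end{itemize}
Over $e_p$ the loop rises at constant speed by $u_p$, arriving at $(v_p,t_p)$. A
\emph{lattice link} is a finite family of disjoint embedded lattice loops colored by
elements of $\Lambda_+^k$. It carries the \emph{horizontal framing}, which is given by a vector
tangent to $\Sigma$ and normal to the projected curve (a constant vector for vertical loops).

Write $X=X^-+X^0+X^+$ for the triangular decomposition of $X\in\cG_\bC$. Let
$\mathbf e(X^\pm)$ be the product of the exponentials of the root components of $X^\pm$, taken in a
fixed order. For $SU(n)$ we order the $E_{ac}$ with $a<c$ by decreasing $a$, and those with
$a>c$ by increasing $a$. Then all cross terms vanish and $\mathbf e(X^\pm)=1+X^\pm$. We define
\begin{equation}\label{eq_U}
U_1(X):=\mathbf e(X^-)\exp(X^0)\,\mathbf e(X^+),\qquad
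U_2(X):=\mathbf e(X^+)\exp(X^0)\,\mathbf e(X^-).
\end{equation}
Both agree with $\exp X$ to first order, so either can be used to discretize parallel
transport. The holonomy of a vertical loop is $\exp B(f)$. For the other loops it is the
product, taken from left to right in the complexification of $G$,
\begin{equation}\label{eq_Hol}
\Hol_l:=\prod_{p=1}^m\exp\bigl(A_c(e_p)+u_p\bar B(e_p)\bigr)\,U_{j_p}\bigl(A_{j_p}(v_p,t_p)\bigr).
\end{equation}

\subsection{The determinant and the cutoff}

Following Sec.~3 in \cite{Ha15} we discretize $\Det(B)$ by the alternating product of the
values of $\Delta$ over all cells. At a vertex $v$, and at the two edges ending in $v$, we
evaluate $\Delta$ at $B(v_S)$. This gives
\begin{equation}\label{eq_Det}
\Det(B):=\prod_{f\in\face_2}\Delta(B(f))\prod_{v\in\face_0}\Delta(B(v_S))^{-1}.
\end{equation}
The total exponent is $\#\face_2-\#\face_0=\chi(\Sigma)$. Choose a smooth $\Gamma$-periodic
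function $\kappa$ on $\ct$ which vanishes near $\ct\setminus\ct_{reg}$ and equals $1$ on
$\ct_{reg}\cap\frac1k\Lambda$, and set
\[
1_{reg}(B):=1_{P+\Gamma}(B(\sigma_0))\prod_{f\in\face_2}\kappa(B(f)).
\]
This is a smooth function. Any product containing it is defined to be $0$ where it vanishes.

\subsection{Definition of $\WLO(L)$ and $\WLO_{norm}(L)$}

Let $Q$ be a real quadratic form on a Euclidean space, with kernel of dimension $m$. As in
\cite{Ha15} we put
\[
\int_\sim Fe^{iQ}dx:=\lim_{\eps\searrow0}\,(\eps/\pi)^{m/2}\int F(x)e^{iQ(x)-\eps|x|^2}dx .
\]
If all values of $B$ are regular, then $\check S(\cdot,B)$ is non-degenerate by
Lemma \ref{lem_green}. We then let $d\mu_B$ be the multiple of $e^{i\check S}D\check A$ with
$\int_\sim d\mu_B=1$.

\begin{definition}
For a lattice link $L$ we define
\begin{multline}\label{eq_WLO}
\WLO(L):=\sum_{y\in\Gamma}\int_\sim 1_{reg}(B)\Det(B)
\Bigl[\int_\sim\prod_{l}\Tr_{\lambda_l}\Hol_l\;d\mu_B(\check A)\Bigr]\\
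\times e^{-2\pi ik\la y,B(\sigma_0)\ra}e^{iS_c(A_c,B)}DA_c\,DB
\end{multline}
and $\WLO_{norm}(L):=\WLO(L)/\WLO(\emptyset)$. Here $D\check A$, $DA_c$, $DB$ are Lebesgue measures.
\end{definition}

\begin{remark}
Eq.~\eqref{eq_WLO} has the same form as the definition in \cite{Ha15}, but it is a different
regularization. The fields are placed differently, the holonomy uses \eqref{eq_U}, and $z$ need
not be $1$. Since no singular function is evaluated at a mean value of $B$, the extra
modifications (M1), (M2) of \cite{Ha15} are not needed.
\end{remark}

\section{Two results on oscillatory Gauss-type integrals}\label{sec4}

Both results are variants of those in Sec.~4 of \cite{Ha15}. We include the proofs.

\begin{proposition}\label{prop_gauss}
Let $\mathsf M:H_2\to H_1$ be an isomorphism of Euclidean spaces, and let $d\mu$ be the
normalization of $e^{i\la A_1,\mathsf MA_2\ra}dA_1dA_2$. For all $J_j\in H_j\otimes\bC$ we have
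\begin{equation}\label{eq_gauss}
\int_\sim e^{i\la J_1,A_1\ra+i\la J_2,A_2\ra}d\mu=e^{-i\la J_2,\mathsf M^{-1}J_1\ra},
\end{equation}
and this identity may be differentiated in $J_1,J_2$ under the integral sign.
\end{proposition}

\begin{proof}
Write $\la A_1,\mathsf MA_2\ra=\frac12\la A,QA\ra$ with $Q$ symmetric and invertible. With the
factor $e^{-\eps|A|^2}$ inserted, the unnormalized integral is
$Z_\eps\exp(-\frac12\la J,(2\eps-iQ)^{-1}J\ra)$, and $Z_\eps$ has a non-zero limit. These entire
functions of $J=(J_1,J_2)$ converge locally uniformly, and therefore so do their derivatives.
\end{proof}

Thus every sum of products of polynomials and exponentials of linear forms is integrable,
and Wick's rule holds for such functions. The only non-zero covariances are
\begin{equation}\label{eq_cov}
\int_\sim\la J_1,A_1\ra\la J_2,A_2\ra\,d\mu=i\la J_2,\mathsf M^{-1}J_1\ra .
\end{equation}
The integral factorizes over groups of linear forms between which all covariances vanish. If
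the integrand depends only on linear forms among which all covariances vanish, then the
integral is the value of the integrand at $0$.

\begin{proposition}\label{prop_outer}
Let $\alpha\in\Map(\face_1,\Lambda)$ and let $F:\cB\to\bC$ be bounded and uniformly continuous.
Assume that $b\mapsto F(B+b)$ is smooth and $\Gamma$-periodic on $\ct$ whenever $k\,dB=\alpha$. Then
\[
\sum_{y\in\Gamma}\int_\sim F(B)\,e^{2\pi i\la\alpha,A_c\ra}e^{-2\pi ik\la y,B(\sigma_0)\ra}e^{iS_c}DA_c\,DB
=c_\cP\sum_xF(x/k),
\]
where $x$ runs over the maps $\face_2\to\Lambda$ with $dx=\alpha$, modulo constants in $k\Gamma$.
The series converges absolutely, and $c_\cP>0$ does not depend on $\alpha$ or $F$.
\end{proposition}

\begin{proof}
Write $B=B_0+B_1$ with $B_0\in\ker d$ and $B_1\perp\ker d$. The space $\ker d$ consists of the
constants. Let $m_0=\dim\ker d$ and $m_1=\dim\im d$. The kernel of $S_c$ has dimension
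$m_0+\dim\cA_c-m_1$. After the Gaussian integration over $A_c$, we have to integrate
$F_y(B):=F(B)e^{-2\pi ik\la y,B(\sigma_0)\ra}$ against
\[
(\eps/\pi)^{m_0/2}e^{-\eps|B_0|^2}\cdot(\pi/\eps)^{m_1/2}
e^{-\pi^2|\alpha-k\,dB_1|^2/\eps}\,e^{-\eps|B_1|^2}.
\]
If $\alpha\notin\im d$, this tends to $0$ in $L^1$, and the sum over $x$ is empty.

Otherwise let $B^*$ be the solution of $k\,dB^*=\alpha$ with $B^*(\sigma_0)=0$. Then $kB^*$ is
$\Lambda$-valued. The second factor is a fixed positive multiple of an approximate identity
in $B_1$, and the first factor is a probability density which spreads out over $\ker d$. By
uniform continuity the limit is a fixed positive multiple of the mean value of the periodic
function $b\mapsto F(B^*+b)e^{-2\pi ik\la y,b\ra}$. This mean value is the Fourier coefficient of
$F(B^*+\cdot)$ at $ky$. By Poisson summation the sum of these coefficients is the average of
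$F(B^*+b)$ over $b\in\frac1k\Lambda/\Gamma$.
\end{proof}

\section{Evaluation of $\WLO(L)$}\label{sec5}

\subsection{Two classes of lattice links}

\begin{definition}
A lattice link is \emph{generic} if it has no vertical loops and every edge is traversed at
most once. A vertex at which both branches are used is a \emph{crossing}.

A lattice link is \emph{toral} if its non-vertical loops lie over pairwise disjoint simple
curves $C$ of $\cP$. The loops over $C$ are disjoint curves on the torus $C\times S^1$, so they
have the same primitive winding numbers $(\mathbf p_C,\mathbf q_C)$ along $C$ and $S^1$. We write
$\lambda_C$ for the tensor product of their colors.
\end{definition}

\begin{lemma}\label{lem_all}
Every framed oriented link in $\Sigma\times S^1$ is isotopic to a generic lattice link for a
suitable $\cP$ and any $N$.
\end{lemma}

\begin{proof}
Make the projection to $\Sigma$ a generic immersion, and add curls until the framing is the
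horizontal one. Add further curves to the projection until it is a lattice. Since a circle
minus a point is connected, we can slide the strands along the fibers so that branch $j$ is
always passed at a height in $\bT_j$. Finally straighten the height function over each edge.
\end{proof}

In the same way, fibers together with torus links over disjoint simple curves can be
represented by toral lattice links when $N$ is large. (If some components over a curve
run in the opposite direction, we reverse them and dualize their colors.)

\subsection{Two state sums}\label{subsec5.2}

\paragraph{a) Generic links.} Let $G=SU(n)$, and let $L$ be generic and colored with $V$. For
each passage of $L$ through a vertex $v$ on branch $j$, choose a lift $\tilde t_j(v)\in\bR$ of its
height. At each crossing we require that
\[
h_v:=\tilde t_1(v)-\tilde t_2(v)\in(0,1).
\]
For a used edge $e$ with displacement $u_e$ define the integer
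\begin{equation}\label{eq_we}
w_e:=u_e-\tilde t(\text{end of }e)+\tilde t(\text{start of }e),
\end{equation}
and put $w_e:=0$ for unused edges.

A \emph{state} is a map $\eta:\face_2\to\Lambda_+^k$ such that $d\eta(e)$ is a weight $\nu_{a(e)}$
of $V$ if $e$ is used, and is $0$ otherwise. We put $x:=\eta+\rho$ and write $x_W$ for $x(v_W)$,
and so on. At a crossing let $a,a'$ be the labels of the incoming and outgoing edge of branch 1,
let $c,c'$ be those of branch 2, and let $\beta:=\la x_E,\nu_a-\nu_c\ra$. By \eqref{eq_compass} we
have $\nu_a+\nu_c=\nu_{a'}+\nu_{c'}$, so one of the following four cases occurs. For $s\in\bR$ define
\begin{equation}\label{eq_R}
R_s(v):=\xi^{-s/n}\cdot
\begin{cases}
\xi^s& a=c=a'=c',\\
\zeta\,\xi^{s\beta}/[\beta]& a\ne c,\ (a',c')=(c,a),\\
1& a<c,\ (a',c')=(a,c),\\
1-\zeta^2/[\beta]^2& a>c,\ (a',c')=(a,c).
\end{cases}
\end{equation}
The first state sum is
\begin{equation}\label{eq_state1}
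|L|:=\sum_{\eta}\ \prod_{f}S_{0\eta(f)}\prod_{v}S_{0\eta(v_S)}^{-1}
\prod_{e}\Bigl(\frac{\theta_{\eta(\ell e)}}{\theta_{\eta(re)}}\Bigr)^{w_e}
\prod_{\text{crossings }v}R_1(v).
\end{equation}

\paragraph{b) Toral links.} Let $G$ be arbitrary. For a representation $\lambda$, integers
$\mathbf p,\mathbf q$, and $x,x'\in\Lambda$ let
\[
M^{\mathbf p,\mathbf q}_\lambda(x',x):=\sum_{\alpha:\ x'=x+\mathbf p\alpha}m_\lambda(\alpha)\,
\xi^{\mathbf q\la\alpha,2x+\mathbf p\alpha\ra}.
\]
This is invariant under the diagonal action of $\cW_k$. For $\eta,\eta'\in\Lambda_+^k$ put
\begin{equation}\label{eq_W}
W^{\mathbf p,\mathbf q}_\lambda(\eta',\eta):=\sum_{\tau\in\cW_k}(-1)^\tau
M^{\mathbf p,\mathbf q}_\lambda\bigl(\eta'+\rho,\tau(\eta+\rho)\bigr).
\end{equation}
Let $L$ be toral. The curves $C$ cut $\Sigma$ into regions $Y$. We denote by $\ell C$ and $rC$ the
regions to the left and right of $C$, and by $Y_l$ the region under a vertical loop $l$. The
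second state sum runs over all maps $\eta$ from the set of regions to $\Lambda_+^k$:
\begin{equation}\label{eq_state2}
|L|:=\sum_\eta\prod_YS_{0\eta(Y)}^{\chi(Y)}\prod_CW^{\mathbf p_C,\mathbf q_C}_{\lambda_C}
\bigl(\eta(\ell C),\eta(rC)\bigr)\prod_{l\text{ vertical}}
\ch_{\lambda_l}\Bigl(\frac{\eta(Y_l)+\rho}k\Bigr).
\end{equation}
Both definitions give $|\emptyset|=\sum_\eta S_{0\eta}^{\chi(\Sigma)}>0$.

\subsection{The main results}

\begin{theorem}\label{thm1}
Let $G=SU(n)$, $k>n$ and $z=z_k$. Let $\Sigma$ have any genus, and let $L$ be a generic lattice
link colored with $V$. Then $\WLO_{norm}(L)$ is well-defined and
\[
\WLO_{norm}(L)=\frac{|L|}{|\emptyset|}=\frac{RT(\Sigma\times S^1,L)}{RT(\Sigma\times S^1,\emptyset)}.
\]
\end{theorem}

By Lemma \ref{lem_all} this covers every framed link. In particular, $\WLO_{norm}(L)$ depends only
on the isotopy class of $L$, and not on $\cP$, $N$, $\sigma_0$ or $\kappa$. If $L$ lies in a ball,
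then $\WLO_{norm}(L)$ is the framed HOMFLY invariant $F(L)$, which satisfies
\[
\xi^{1/n}F(L_+)-\xi^{-1/n}F(L_-)=(\xi-\xi^{-1})F(L_0),\qquad F(\text{unknot})=[n].
\]

\begin{theorem}\label{thm2}
Let $G$, $\Sigma$ and $z>0$ be arbitrary. Let $L$ be a toral lattice link, with arbitrary colors in
$\Lambda_+^k$, all of whose curves $C$ are separating. Then $\WLO_{norm}(L)$ is well-defined and
\[
\WLO_{norm}(L)=\frac{|L|}{|\emptyset|}=\frac{RT(\Sigma\times S^1,L)}{RT(\Sigma\times S^1,\emptyset)}.
\]
\end{theorem}

In each theorem the first equality is proven in this section and the second in
Sec.~\ref{sec6}. The symbol $\sim$ will denote equality up to a positive factor which does not
depend on $L$.

\subsection{Evaluation for generic links}\label{subsec5.4}

We prove that $\WLO(L)\sim|L|$ for every $z>0$.

\subsubsection*{a) Step 1: The integration over $\check A$}

Expand the traces in the weight basis of $V$. Their product becomes a sum over labels
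$a(e)\in\{1,\dots,n\}$ on the used edges. Each summand is the product of
\begin{equation}\label{eq_edge}
\prod_{e\text{ used}}\exp\bigl(2\pi i\la\nu_{a(e)},A_c(e)+u_e\bar B(e)\ra\bigr)
\end{equation}
and of one matrix entry of $U_j(A_j(v,t_j))$ for each passage through a vertex. The row index is
the incoming label and the column index is the outgoing label.

By Proposition \ref{prop_gauss} the integral factorizes over the vertices. At a vertex with a
single passage only one of $A_1(v,\cdot)$, $A_2(v,\cdot)$ occurs, and we obtain the identity matrix.

Now let $v$ be a crossing. Write $A_j$ for $A_j(v,t_j)$, and put $s=1-2h_v$ and
$\beta_{ac}=k\la B(v_E),\nu_a-\nu_c\ra$. We use Sec.~\ref{sec4} with
$\mathsf M=2\pi k\,\mathsf Z^{-1}D(B(v_E))$. For $a\ne c$ the matrix entry $A_1^{ac}$ equals
$\la-4\pi^2E_{ca},A_1\ra$, and $\ad(B(v_E))E_{ca}=-\frac{2\pi i}k\beta_{ac}E_{ca}$. By
\eqref{eq_cov} and Lemma \ref{lem_green}, $A_1^{ac}$ has non-zero covariance only with $A_2^{ca}$, and
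\[
g_{ac}:=\int_\sim A_1^{ac}A_2^{ca}\,d\mu_B
=\frac{2\pi iz}k\,\frac{\xi^{s\beta_{ac}}}{\xi^{\beta_{ac}}-\xi^{-\beta_{ac}}}
=\zeta\,\frac{\xi^{s\beta_{ac}}}{[\beta_{ac}]}.
\]
For the diagonal entries, \eqref{eq_gauss} with $J_1=2\pi\nu_a(\delta_{t_1}-\frac1N)$ and
$J_2=2\pi\nu_c(\delta_{t_2}-\frac1N)$ gives
\[
\int_\sim e^{2\pi i\la\nu_a,A_1\ra}e^{2\pi i\la\nu_c,A_2\ra}d\mu_B=\xi^{s\la\nu_a,\nu_c\ra}.
\]
Because the two orderings in \eqref{eq_U} are opposite, $U_1(A_1)\otimes U_2(A_2)$ is a product of
three matrices which depend on $(A_1^-,A_2^+)$, on $(A_1^0,A_2^0)$ and on $(A_1^+,A_2^-)$,
respectively. There are no covariances between these three groups. Hence
\begin{multline}\label{eq_three}
\int_\sim U_1(A_1)\otimes U_2(A_2)\,d\mu_B
=\Bigl(1+\sum_{a>c}g_{ac}E_{ac}\otimes E_{ca}\Bigr)\\
\times\Bigl(\sum_{a,c}\xi^{s\la\nu_a,\nu_c\ra}E_{aa}\otimes E_{cc}\Bigr)
\Bigl(1+\sum_{a<c}g_{ac}E_{ac}\otimes E_{ca}\Bigr).
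\end{multline}
On the index pair $(a,a)$ this is $\xi^{s-s/n}$. For $a>c$ its block on the pairs $(a,c),(c,a)$ is
\[
\xi^{-s/n}\begin{pmatrix}1&g_{ac}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\g_{ca}&1\end{pmatrix}
=\xi^{-s/n}\begin{pmatrix}1-\zeta^2/[\beta_{ac}]^2&g_{ac}\\g_{ca}&1\end{pmatrix}.
\]
So the non-zero entries of \eqref{eq_three} are the numbers $R_s(v)$ of \eqref{eq_R}, with $x=kB$.

\subsubsection*{b) Step 2: Eliminating the heights}

Fix the labels. Let $\alpha(e):=\nu_{a(e)}$ on used edges and $\alpha(e):=0$ on the others. The
corresponding part of the integrand in \eqref{eq_WLO} has the form $F(B)e^{2\pi i\la\alpha,A_c\ra}$.
Thanks to the cutoff, $F$ is smooth and bounded, with bounded derivatives. We compute $F(B)$ when
$x:=kB$ satisfies $dx=\alpha$. For now $x$ need not be $\Lambda$-valued.

Put $\omega_e:=|x(\ell e)|^2-|x(re)|^2$ and
\[
\omega_v:=|x_W|^2+|x_E|^2-|x_N|^2-|x_S|^2 .
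\]
The $B$-dependent part of \eqref{eq_edge} is $\prod_e\xi^{u_e\omega_e}$. At a crossing we have
$x_S=x_E+\nu_c$, $x_N=x_E+\nu_{a'}$ and $x_W=x_E+\nu_a+\nu_c$. Therefore, in the four cases of \eqref{eq_R},
\begin{equation}\label{eq_omega}
\omega_v=2-\tfrac2n,\qquad 2\beta-\tfrac2n,\qquad-\tfrac2n,\qquad-\tfrac2n .
\end{equation}
Comparing with \eqref{eq_R} we find $R_s(v)=\xi^{(s-1)\omega_v/2}R_1(v)=\xi^{-h_v\omega_v}R_1(v)$.

On the other hand, insert \eqref{eq_we} into $\sum_e(u_e-w_e)\omega_e$ and collect the terms at each
vertex. By \eqref{eq_compass}, a passage on branch 1 contributes $\tilde t_1(v)\omega_v$, and a
passage on branch 2 contributes $-\tilde t_2(v)\omega_v$. At a vertex with a single passage
$\omega_v=0$. So the sum equals $\sum_{\text{crossings}}h_v\omega_v$. The factors
$\xi^{\pm h_v\omega_v}$ cancel, and
\begin{equation}\label{eq_F}
F(B)=1_{reg}(B)\Det(B)\prod_e\xi^{w_e\omega_e}\prod_{\text{crossings }v}R_1(v).
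\end{equation}

\subsubsection*{c) Step 3: The integration over $(A_c,B)$ and the sum over $y$}

If we add $\gamma\in\Gamma$ to $B$, then $\omega_e$ changes by $2k\la\alpha(e),\gamma\ra\in2k\bZ$, and
each $\beta$ changes by a multiple of $k$. Neither change affects \eqref{eq_F}. So
Proposition \ref{prop_outer} applies. It shows that $\WLO(L)$ is, up to $\sim$, the sum of
\eqref{eq_F} over all labels and all $x:\face_2\to\Lambda\cap k\ct_{reg}$ with $dx=\alpha$ and
$x(\sigma_0)\in kP$. At these points $1_{reg}=1$.

Across an edge, the scalar product of $x$ with a root changes by at most $1$. It is an integer
which is never divisible by $k$, so it cannot pass a multiple of $k$. As $\Sigma$ is connected,
all values of $x$ lie in $kP$. Thus $\eta=x-\rho$ runs exactly through the states, and $\eta$
determines the labels. Finally $\xi^{\omega_e}=\theta_{\eta(\ell e)}/\theta_{\eta(re)}$, and we may
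replace $\Delta$ by $S_{0\eta}$ in \eqref{eq_Det} at the cost of a constant raised to the power
$\chi(\Sigma)$. Hence $\WLO(L)\sim|L|$. The argument includes the case $L=\emptyset$. \qed

\subsection{Evaluation for toral links}

At each vertex at most one branch is used. By Proposition \ref{prop_gauss} the integration over
$\check A$ therefore amounts to setting $\check A=0$. All remaining factors in \eqref{eq_Hol}
commute. Expand the traces of the loops over $C$ into weights, and let $\alpha_C$ be the sum of the
chosen weights. It occurs with multiplicity $m_{\lambda_C}(\alpha_C)$. The source $\alpha$ in
Proposition \ref{prop_outer} equals $\mathbf p_C\alpha_C$ on the edges of $C$ and $0$ elsewhere.

If $x=kB$ solves $dx=\alpha$, then $x$ is constant on each region and
$x(\ell C)=x(rC)+\mathbf p_C\alpha_C$. The displacements of each loop over $C$ add up to
$\mathbf q_C$, so these loops contribute the phase
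$\xi^{\mathbf q_C\la\alpha_C,2x(rC)+\mathbf p_C\alpha_C\ra}$. A vertical loop $l$ contributes
$\ch_{\lambda_l}(x(Y_l)/k)$.

Next we claim that $\Det(B)=\prod_Y\Delta(x(Y)/k)^{\chi(Y)}$. Count the edges inside $Y$ by their end
points. A vertex inside $Y$ is the end point of two of them. A vertex $v$ on a curve $C$ is the end
point of exactly one edge that is not on $C$, and this edge lies in the region containing $v_S$. Hence
$\chi(Y)=\#\{f\subset Y\}-\#\{v\mid v_S\subset Y\}$, which is the claim.

All these factors are invariant when an element of $\Gamma$ is added to $B$.
Proposition \ref{prop_outer} now gives
\[
\WLO(L)\sim\sum_x\prod_Y\Delta\Bigl(\frac{x(Y)}k\Bigr)^{\chi(Y)}
\prod_CM^{\mathbf p_C,\mathbf q_C}_{\lambda_C}\bigl(x(\ell C),x(rC)\bigr)
\prod_{l\text{ vertical}}\ch_{\lambda_l}\Bigl(\frac{x(Y_l)}k\Bigr),
\]
where each $x(Y)$ runs over $\Lambda\cap k\ct_{reg}$, subject to $x(\sigma_0)\in kP$.

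Write $x(Y)=\tau_Y(\eta(Y)+\rho)$ with $\tau_Y\in\cW_k$. Then $\tau_Y=1$ for the region containing
$\sigma_0$. Since all curves separate, the graph with the regions as vertices and the curves as edges
is a tree. So the elements $\tau_C:=\tau_{\ell C}^{-1}\tau_{rC}$ run independently over $\cW_k$. The
number $\chi(Y)$ has the same parity as the number of boundary curves of $Y$, and therefore
\[
\prod_Y\bigl((-1)^{\tau_Y}\bigr)^{\chi(Y)}=\prod_C(-1)^{\tau_C}.
\]
By the invariance of $M^{\mathbf p,\mathbf q}_\lambda$ and of the characters, the sum over $\tau_C$
produces the matrix \eqref{eq_W}. Hence $\WLO(L)\sim|L|$. \qed

\section{Comparison with the Reshetikhin-Turaev invariant}\label{sec6}

\subsection{Standard facts}

We use the modular category of tilting modules of the quantum group of $\cG_\bC$ at shifted level
$k$, modulo negligible morphisms, see Sec.~3.3 in \cite{BK} and \cite{Saw}. Its simple objects
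$V_\eta$, $\eta\in\Lambda_+^k$, have dimension $d_\eta=S_{0\eta}/S_{00}$. A right-handed twist acts on
$V_\eta$ by $\theta_\eta$, and the braiding $\check R$ corresponds to a positive crossing. The fusion
rules are given by the quantum Racah formula
\begin{equation}\label{eq_Racah}
\dim\Hom(V_{\eta'},V_\lambda\otimes V_\eta)=W^{1,0}_\lambda(\eta',\eta).
\end{equation}
The invariant $RT$ is multiplicative under disjoint union, and $RT(S^3,L)$ is $S_{00}$ times the
evaluation of the ribbon graph $L$. We need three of its properties, see Chaps.~II and IV in
\cite{Tu} and Chap.~4 in \cite{BK}.
\begin{description}
\item[(RT1)] Let the compact oriented 4-manifold $X'$ arise from $X$ by attaching 2-handles along a
framed link $K=(K_j)$ disjoint from $L$. If $X$ and $X'$ have the same signature, then
$RT(\partial X',L)=\sum_\eta\prod_jS_{0\eta_j}\,RT(\partial X,L\cup K_\eta)$, where $K_\eta$ is $K$
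with colors $\eta_j$.
\item[(RT2)] Let a 2-sphere in $M$ meet $L$ transversally in strands whose colors have tensor product
$U$. Let $M'$ be obtained by cutting along the sphere and gluing in two balls. Then
$RT(M,L)=S_{00}^{-1}\sum_jRT(M',L_j)$, where in $L_j$ the strands end on coupons colored with the
$j$-th members of dual bases of $\Hom(1,U)$ and $\Hom(U,1)$.
\item[(RT3)] The TQFT space of a torus has the basis given by a solid torus with core colored by
$V_\eta$. Links in the thickened torus act on this space, and stacking corresponds to composition. The
group $SL(2,\bZ)$ acts projectively, and conjugation with $f\in SL(2,\bZ)$ carries the operator of a
link to that of its image under $f$. A quarter turn acts by a multiple of $S$ or $S^{-1}$. The matrix
$S^2$ commutes with $T:=\mathrm{diag}(\theta_\eta)$.
\end{description}

\subsection{A gluing formula}

Let $\cN\subset\Sigma$ be a compact subsurface with $\partial\cN\ne\emptyset$ whose interior contains
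the projection of $L$. Let $D^2\subset\bC$ be the unit disc and put
\[
M_\cN:=\partial(\cN\times D^2)=(\cN\times S^1)\cup(\partial\cN\times D^2).
\]
Let $\eta$ assign a color to each component $Y$ of $\Sigma\setminus\cN$. We denote by $K_\eta$ the link
$\partial\cN\times\{0\}$, oriented as the boundary of $\cN$ and framed by the constant vector $1\in D^2$,
in which each component carries the color of the adjacent $Y$. Along a band of $\cN$, the right boundary
runs forwards and the left boundary runs backwards.

\begin{lemma}\label{lem_glue}
\begin{enumerate}
\item[(i)] $RT(\Sigma\times S^1,L)=\sum_\eta\prod_YS_{0\eta(Y)}^{\chi(Y)}\,RT(M_\cN,L\cup K_\eta)$.
\item[(ii)] Let $\phi:\cN\to\bR/\bZ$ be smooth and $\Phi(\sigma,u):=(\sigma,e^{2\pi i\phi(\sigma)}u)$. Then
\[
RT(M_\cN,\Phi(L)\cup K_\eta)=\prod_K\theta_{\eta(K)}^{-\deg(\phi_{|K})}\,RT(M_\cN,L\cup K_\eta),
\]
where $K$ runs over the components of $\partial\cN$ and $\eta(K)$ is the color of $K$.
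\end{enumerate}
\end{lemma}

\begin{proof}
(i) If every $Y$ is a disc, then $\Sigma\times D^2$ arises from $\cN\times D^2$ by attaching 2-handles
along $\partial\cN\times\{0\}$. Both signatures vanish, so (RT1) applies. In general, cut each $Y$ into
a disc along $1-\chi(Y)$ arcs, and add bands around these arcs to $\cN$. Over the cocore of such a band
lies a sphere which meets only two antiparallel strands colored $\eta(Y)$. Applying (RT2) removes the
band, restores $K_\eta$, and gives the factor $(S_{00}d_{\eta(Y)})^{-1}=S_{0\eta(Y)}^{-1}$.

(ii) Apply the orientation preserving diffeomorphism $\Phi^{-1}$. It fixes each $K$ and turns its framing
into $e^{-2\pi i\phi}$. The piece $\partial\cN\times D^2$ of $M_\cN$ carries the product orientation, so
this adds $-\deg(\phi_{|K})$ right-handed twists.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}

Let $G=SU(n)$. We recall the following facts about modules over the quantum group. The module $V$ has a
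weight basis $\mathsf v_1,\dots,\mathsf v_n$ in which $\check R=\check R_{V,V}$ satisfies
\begin{equation}\label{eq_Hecke}
\begin{gathered}
\xi^{1/n}\check R-\xi^{-1/n}\check R^{-1}=\xi-\xi^{-1},\\
\check R(\mathsf v_a\otimes\mathsf v_c)\in\xi^{-1/n}\mathsf v_c\otimes\mathsf v_a
+\bC\,\mathsf v_a\otimes\mathsf v_c\qquad(a\neq c).
\end{gathered}
\end{equation}
For $\eta\in\Lambda_+^k$ the module $V\otimes V_\eta$ is the direct sum of the irreducible modules
$V_{\eta+\nu_a}$ with $\eta+\nu_a$ dominant. Those with $\eta+\nu_a\notin\Lambda_+^k$ are negligible.

Fix highest weight vectors $\mathsf u_\eta\in V_\eta$. For a module map
$\varphi:V_{\eta'}\to U\otimes V_\eta$, let $\la\varphi\ra\in U$ be the coefficient of $\mathsf u_\eta$ in
$\varphi(\mathsf u_{\eta'})$. It has weight $\eta'-\eta$. If $\varphi\ne0$, then $\la\varphi\ra\ne0$.
Indeed, the $V_\eta$-components of maximal weight of $\varphi(\mathsf u_{\eta'})$ are singular vectors, and
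$V_\eta$ is irreducible. So for $\eta,\eta+\nu_a\in\Lambda_+^k$ there are unique maps
\[
\varphi_{\eta,a}:V_{\eta+\nu_a}\to V\otimes V_\eta,\qquad\psi_{\eta,a}:V\otimes V_\eta\to V_{\eta+\nu_a}
\]
with $\la\varphi_{\eta,a}\ra=\mathsf v_a$ and $\psi_{\eta,a}\varphi_{\eta,a}=1$.

Now fix $\eta_E,\eta_W\in\Lambda_+^k$. Call $(a,c)$ \emph{admissible} if $\eta_W=\eta_E+\nu_a+\nu_c$ and
$\eta_E+\nu_c\in\Lambda_+^k$. In the modular category the maps
\[
\Phi_{a,c}:=(1\otimes\varphi_{\eta_E,c})\circ\varphi_{\eta_E+\nu_c,a},\qquad(a,c)\text{ admissible},
\]
form a basis of $\Hom(V_{\eta_W},V\otimes V\otimes V_{\eta_E})$.

\begin{lemma}\label{lem_R}
The coefficient of $\Phi_{c',a'}$ in $(\check R\otimes1)\Phi_{a,c}$ is the number $R_1$ of \eqref{eq_R},
with $\zeta=1$ and $x_E=\eta_E+\rho$.
\end{lemma}

\begin{proof}
Let $\mathsf R$ be the matrix of $\check R\otimes1$, and write $V_E$ for $V_{\eta_E}$.

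\emph{Diagonal entries.} Let $X_1$ be the double braiding of the second factor $V$ with $V_E$, and $X_2$
the double braiding of the first factor $V$ with $V\otimes V_E$. The hexagon identities give
$X_2=\mathsf RX_1\mathsf R$. With $\mu=\eta_E+\nu_c$, the operators $X_1$ and $X_2$ multiply $\Phi_{a,c}$ by
$\theta_\mu/(\theta_{\nu_1}\theta_{\eta_E})$ and $\theta_{\eta_W}/(\theta_{\nu_1}\theta_\mu)$. Let $r$ be the
diagonal entry of $\mathsf R$ at $\Phi_{a,c}$. The corresponding entry of
$\mathsf R^{-1}=X_2^{-1}\mathsf RX_1$ is
\[
\frac{\theta_\mu^2}{\theta_{\eta_W}\theta_{\eta_E}}\,r=\xi^{-2\beta'+2/n}\,r,
\]
by \eqref{eq_omega}, where $\beta'=\beta$ if $a\ne c$ and $\beta'=1$ if $a=c$. Note that $0<|\beta'|<k$.
The first relation in \eqref{eq_Hecke} now gives $\xi^{1/n}r=\xi^{\beta'}/[\beta']$. This settles the first
two cases of \eqref{eq_R}.

\emph{Off-diagonal entries.} Let $a<c$, with $(a,c)$ and $(c,a)$ both admissible. By the decomposition of
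$V\otimes V_E$, the maps $\Phi_{a,c}$ and $\Phi_{c,a}$ span the Hom space already in the category of
modules. For weight reasons $\varphi_{\eta,a}(\mathsf u_{\eta+\nu_a})$ is
$\mathsf v_a\otimes\mathsf u_\eta$ plus terms in $\mathsf v_{b}\otimes V_\eta$ with $b<a$. Therefore
\[
\la\Phi_{a,c}\ra=\mathsf v_a\otimes\mathsf v_c,\qquad
\la\Phi_{c,a}\ra\in\mathsf v_c\otimes\mathsf v_a+\bC\,\mathsf v_a\otimes\mathsf v_c .
\]
We have $\la(\check R\otimes1)\Phi_{a,c}\ra=\check R\la\Phi_{a,c}\ra$. Comparing coefficients of
$\mathsf v_c\otimes\mathsf v_a$ shows that the coefficient of $\Phi_{c,a}$ in
$(\check R\otimes1)\Phi_{a,c}$ is $\xi^{-1/n}$. This is the third case.

Finally, the $2\times2$ matrix $H=\xi^{1/n}\mathsf R$ satisfies $H^2=(\xi-\xi^{-1})H+1$, and
$H_{11}=\xi^\beta/[\beta]$. Hence
\[
H_{12}H_{21}=1-H_{11}(H_{11}-\xi+\xi^{-1})=1-[\beta]^{-2},
\]
which gives the fourth case.
\end{proof}

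We can now show that $RT(\Sigma\times S^1,L)=|L|$ for generic $L$ and $\zeta=1$. Let $\cN$ be a regular
neighborhood of $\cP$, made of a disc for each vertex and a band for each edge. By
Lemma \ref{lem_glue}(i), each face contributes $S_{0\eta(f)}$.

Shrink all lifted heights $\tilde t_j(v)$ towards $0$ by a common factor, keeping the integers $w_e$ fixed.
This is an isotopy, because $h_v$ stays in $(0,1)$. It carries $L$ to $\Phi(L_0)$. Here $L_0$ lies close to
$\cN\times\{0\}\subset\cN\times S^1$ and has branch 1 above branch 2 at every crossing, and $\phi$ vanishes
on the discs and increases by $w_e$ along the band of $e$. All crossings of $L_0$ are positive. By
Lemma \ref{lem_glue}(ii), replacing $L$ with $L_0$ produces the factor
$\prod_e(\theta_{\eta(\ell e)}/\theta_{\eta(re)})^{w_e}$.

The link $L_0\cup K_\eta$ is a diagram with blackboard framing on the surface
$\partial(\cN\times[-1,1])\subset M_\cN$. Apply (RT2) to the sphere over the cocore of each band. The relevant
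space is $\Hom(V_{\eta(\ell e)},V\otimes V_{\eta(re)})$ for a used edge and
$\Hom(V_{\eta(\ell e)},V_{\eta(re)})$ for an unused edge. All these spaces are non-zero exactly if $\eta$ is a
state, and then they are one-dimensional. We use the basis $\varphi$ (or the identity), whose dual basis is
$\psi/d_{\eta(\ell e)}$. So each edge contributes $S_{0\eta(\ell e)}^{-1}$.

What remains is one copy of $S^3$ for each vertex, containing the closure of an endomorphism of
$V_{\eta(v_W)}$. At a crossing this endomorphism is
$\psi\circ(1\otimes\psi)\circ(\check R\otimes1)\circ\Phi_{a,c}$, which equals $R_1(v)$ by
Lemma \ref{lem_R}. At all other vertices it is the identity. Taking the closure multiplies by
$S_{00}d_{\eta(v_W)}=S_{0\eta(v_W)}$. By \eqref{eq_compass} the two edges ending at $v$ have the left faces
$v_W$ and $v_S$, so
\[
\prod_eS_{0\eta(\ell e)}^{-1}\prod_vS_{0\eta(v_W)}=\prod_vS_{0\eta(v_S)}^{-1}.
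\]
Collecting the factors we obtain \eqref{eq_state1}. This proves Theorem \ref{thm1}. \qed

\begin{remark}\label{rem_colors}
The other $SU(n)$-colors are obtained by cabling. Write $V^{\otimes m}$ as a direct sum over paths
$0=\eta_0,\dots,\eta_m$ in $\Lambda_+^k$ with steps $\nu_a$. The double braiding of the $j$-th factor with the
preceding ones acts by $\theta_{\eta_j}/(\theta_{\eta_{j-1}}\theta_{\nu_1})$. These eigenvalues separate the
paths, because $\xi^{2\la\eta+\rho,\nu_a-\nu_c\ra}\ne1$ for $a\ne c$. Every $\lambda\in\Lambda_+^k$ is the end of
a path (fill its Young diagram column by column). So some linear combination of pure braids is a projection
onto $V_\lambda$. Consequently the normalized invariant of every colored link in $\Sigma\times S^1$ is a finite
linear combination of the integrals in Theorem \ref{thm1}.
\end{remark}

\subsection{End of the proof of Theorem \ref{thm2}}

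Let $G$ be arbitrary, and let $\cN$ be an annulus around an oriented simple curve $C$. Consider the
horizontally framed curve on $C\times S^1$ with primitive winding numbers $(\mathbf p,\mathbf q)$ and color
$\lambda\in\Lambda_+^k$. Let $\cO^{\mathbf p,\mathbf q}_\lambda(\eta',\eta)$ be the invariant of this curve in
$M_\cN\cong S^2\times S^1$, together with the left boundary colored $\eta'$ and the right boundary colored $\eta$.
Without the curve we would get $\delta_{\eta'\eta}$. Hence $\cO^{\mathbf p,\mathbf q}_\lambda$ is the matrix of the
operator in (RT3). (The horizontal framing is isotopic to the framing tangent to the torus.)

\begin{proposition}\label{prop_op}
$\cO^{\mathbf p,\mathbf q}_\lambda=W^{\mathbf p,\mathbf q}_\lambda$ for all primitive $(\mathbf p,\mathbf q)\in\bZ^2$.
\end{proposition}

\begin{proof}
For $(\mathbf p,\mathbf q)=(1,0)$ this follows from (RT2) and \eqref{eq_Racah}. Put $T':=STS^{-1}$, which also
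equals $S^{-1}TS$. Lemma \ref{lem_glue}(ii), with $\phi$ of degree $1$ along $C$, gives the first of the relations
\begin{equation}\label{eq_rel}
\cO^{\mathbf p,\mathbf q+\mathbf p}_\lambda=T\cO^{\mathbf p,\mathbf q}_\lambda T^{-1},\qquad
\cO^{\mathbf p-\mathbf q,\mathbf q}_\lambda=T'\cO^{\mathbf p,\mathbf q}_\lambda T'^{-1}.
\end{equation}
The second follows from the first by conjugating with a quarter turn, using (RT3). The two substitutions in
\eqref{eq_rel} generate $SL(2,\bZ)$, which acts transitively on primitive vectors. It therefore suffices to show that
the matrices $W^{\mathbf p,\mathbf q}_\lambda$ also satisfy \eqref{eq_rel}.

On the space with basis $\delta_x$, $x\in\Lambda/k\Gamma$, define
\[
\mathsf X^{\mathbf p,\mathbf q}_\alpha\delta_x:=\xi^{\mathbf q\la\alpha,2x+\mathbf p\alpha\ra}\delta_{x+\mathbf p\alpha},\qquad
\mathsf T\delta_x:=\xi^{|x|^2-|\rho|^2}\delta_x,\qquad
\mathsf F\delta_x:=\sum_y\xi^{-2\la x,y\ra}\delta_y .
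\]
These operators are well-defined because $\Gamma$ is even and dual to $\Lambda$, and $\mathsf F$ is invertible. We have
\[
\mathsf T\mathsf X^{\mathbf p,\mathbf q}_\alpha=\mathsf X^{\mathbf p,\mathbf q+\mathbf p}_\alpha\mathsf T,\qquad
\mathsf F\mathsf X^{\mathbf p,\mathbf q}_\alpha=\mathsf X^{\mathbf q,-\mathbf p}_\alpha\mathsf F .
\]
The first identity is immediate, and the second follows from the substitution $y\to y+\mathbf q\alpha$. Hence
conjugation with $\mathsf F\mathsf T\mathsf F^{-1}$ replaces $(\mathbf p,\mathbf q)$ by $(\mathbf p-\mathbf q,\mathbf q)$.

The operators $\mathsf T$, $\mathsf F$ and $\sum_\alpha m_\lambda(\alpha)\mathsf X^{\mathbf p,\mathbf q}_\alpha$ commute with
$\cW$. The anti-invariant subspace has the basis $\sum_{\tau\in\cW}(-1)^\tau\delta_{\tau(\eta+\rho)}$,
$\eta\in\Lambda_+^k$. In this basis the three operators have the matrices $T$, a multiple of $S$, and
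$W^{\mathbf p,\mathbf q}_\lambda$. This proves \eqref{eq_rel} for $W^{\mathbf p,\mathbf q}_\lambda$.
\end{proof}

Now let $L$ consist of vertical loops and of horizontally framed torus links over disjoint simple curves $C$.
Parallel loops over $C$ can be pushed onto parallel tori, so their operators multiply. Since
$\mathsf X^{\mathbf p,\mathbf q}_\alpha\mathsf X^{\mathbf p,\mathbf q}_{\alpha'}=\mathsf X^{\mathbf p,\mathbf q}_{\alpha+\alpha'}$,
the product is $W^{\mathbf p_C,\mathbf q_C}_{\lambda_C}$. We regard a vertical loop as a $(0,1)$-curve over a small
circle. The matrix $W^{0,1}_\lambda$ is diagonal with entries $\ch_\lambda((\eta+\rho)/k)$, so the small disc gets the
color of the surrounding region, and their Euler characteristics add up. Lemma \ref{lem_glue}(i), applied to a union
of annuli, now gives
\begin{equation}\label{eq_RTtoral}
RT(\Sigma\times S^1,L)=|L|
\end{equation}
with $|L|$ as in \eqref{eq_state2}. This holds for all primitive winding numbers, whether or not the curves separate.
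Theorem \ref{thm2} follows. \qed

\begin{remark}\label{rem_sep}
Unlike Theorem \ref{thm1}, Theorem \ref{thm2} does need a homological hypothesis. Let $G=SU(2)$ and $k\ge4$, let $\Sigma$
be a torus, and let $L$ be a $(1,0)$-loop over a non-separating curve, colored with the adjoint representation. In
Proposition \ref{prop_outer} only the weight $0$ survives, so $\WLO_{norm}(L)=1$. But \eqref{eq_RTtoral} gives
$RT(L)/RT(\emptyset)=(k-3)/(k-1)$.
\end{remark}

\subsection{Hahn's conjecture}

Let $\WLO^{disc}_{norm}$ be the simplicial integral of \cite{Ha15}. Let $R_1$ be a torus ribbon knot in $S^2\times S^1$
with color $\lambda_1$ and winding numbers $\mathbf p\ne0$ and $\mathbf q$. It lies over a circle $C_0$ which separates two
discs $Z_1$ and $Z_2$. Let $R_2$ be a vertical ribbon over $Z_2$ with color $\lambda_2$.

If $x'=x+\mathbf p\alpha$, then
$\mathbf q\la\alpha,2x+\mathbf p\alpha\ra=\frac{\mathbf q}{\mathbf p}(|x'|^2-|x|^2)$. Therefore, in the notation of
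\cite{Ha15},
\[
\sum_{\tau}m^{\eta_1\eta_2}_{\lambda_1,\mathbf p}(\tau)\,\theta_{\eta_1}^{\mathbf q/\mathbf p}\,
\theta_{\tau\ast\eta_2}^{-\mathbf q/\mathbf p}=W^{\mathbf p,\mathbf q}_{\lambda_1}(\eta_1,\eta_2).
\]
The results proven in Secs.~5.4 and 5.5 of \cite{Ha15} (Theorems 5.7 and 5.8 there) thus read
\begin{equation}\label{eq_Hahn}
\WLO^{disc}_{norm}(R_1,R_2)=\sum_{\eta_1,\eta_2\in\Lambda_+^k}S_{0\eta_1}S_{0\eta_2}
W^{\mathbf p,\mathbf q}_{\lambda_1}(\eta_1,\eta_2)\,\ch_{\lambda_2}\Bigl(\frac{\eta_2+\rho}k\Bigr),
\end{equation}
where the last factor is omitted if $R_2$ is absent.

Two conventions need a comment. First, the character in \eqref{eq_Hahn} is the factor which the integration in
\cite{Ha15} produces. It is then rewritten there as $S_{\lambda_2\eta_2}/S_{0\eta_2}$, whereas for the matrix $S$ used in
both papers Weyl's formula gives the complex conjugate of this quotient. So in the printed Theorem 5.8 one should read
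$\overline{S_{\lambda_2\eta_2}}$. This matters only if $\lambda_2$ is not self-dual. Second, $RT$ depends on the orientation.
We orient $S^2\times S^1$ so that $Z_1$ lies to the left of $C_0$. If $R_2$ is absent this choice is irrelevant, because the
reflection of $S^2$ in $C_0$ preserves the framed knot.

\begin{corollary}[Conjecture 1 in \cite{Ha15}]\label{cor_conj}
For every $G$, every $k$ larger than the dual Coxeter number, and every link $L$ as in Theorem 5.7 or Theorem 5.8 of
\cite{Ha15}, we have $\WLO^{disc}_{norm}(L)=RT(S^2\times S^1,L)$.
\end{corollary}

\begin{proof}
The ribbons of $L$ are horizontally framed, and $\chi(Z_1)=\chi(Z_2)=1$. So the right-hand side of \eqref{eq_Hahn} is the
state sum \eqref{eq_state2}, and \eqref{eq_RTtoral} applies.
\end{proof}

In particular, the derivation of the Rosso-Jones formula in Sec.~6.2 of \cite{Ha15} no longer rests on a conjecture.

\section{Conclusions}\label{sec7}

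We have given a rigorous finite-dimensional realization of the torus gauge fixed Chern-Simons path integral which
reproduces the Reshetikhin-Turaev invariant of every framed link in $\Sigma\times S^1$, for $SU(n)$ and its defining
representation. For all groups and colors it does so for links on separating vertical tori. For the links considered in
\cite{Ha15} it agrees with Hahn's realization, and both are equal to $RT(L)$.

Several things are not proven here. The passage from Witten's integral to \eqref{eq_heur} remains heuristic. We make no
claim about links with crossings in Hahn's original discretization. For links with crossings, the higher colors of $SU(n)$
are reached only through cabling (Remark \ref{rem_colors}), and groups other than $SU(n)$ are not treated. In these cases
several root fields can be exchanged at one crossing, and we do not know whether finitely many counterterms suffice.

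\appendix
\section{Appendix: The renormalization constant is unique}

\begin{proposition}\label{propA}
Let $G=SU(n)$, $k>n$ and $\Sigma=S^2$. If $z>0$ and $z\ne z_k$, then there are two isotopic generic lattice links, colored
with $V$, with different values of $\WLO_{norm}$. In particular this happens for the unrenormalized value $z=1$.
\end{proposition}

\begin{proof}
Let $\cP$ consist of two counterclockwise circles which meet at two vertices $v,v'$, and let $N=2$. Then $v_W=v'_W$,
$v_E=v'_E$, $v_N=v'_S$ and $v_S=v'_N$. One loop passes $v$ on branch 1 at height $3/4$ and $v'$ on branch 2 at height $1/2$.
The other passes $v$ on branch 2 at height $0$ and $v'$ on branch 1 at height $1/4$. All displacements are $\pm1/4$. The two
loops lie in disjoint ranges of heights, so they form the zero-framed unlink $L$. The same unlink is represented by a generic
lattice link without crossings, whose value is $[n]^2$ for every $z$ by Theorem \ref{thm2}.

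By Sec.~\ref{subsec5.4} we have $\WLO_{norm}(L)=|L|$. Use the above heights as lifts, except that $\tilde t_1(v')=5/4$. The edge
factors in \eqref{eq_state1} then multiply to $\xi^{-\omega_{v'}}$, and
\[
|L|=\sum_\eta S_{0\eta(v_W)}S_{0\eta(v_E)}\,\xi^{-\omega_{v'}}R_1(v)R_1(v').
\]
Fix the path $\pi=(\eta(v_E),\eta(v_S),\eta(v_W))$, with labels $(a,c)$, and sum $\xi^{-\omega_{v'}}R_1(v)R_1(v')$ over
$\eta(v_N)$, using \eqref{eq_R} and \eqref{eq_omega}. If $a=c$ the result is $1$. If $a\ne c$ and $(c,a)$ is admissible, it is
$\zeta^2/[\beta]^2+(1-\zeta^2/[\beta]^2)=1$.

In the remaining case we call $\pi$ exceptional. Then $x_E+\nu_a$ lies on a wall, while $x_E$ and $x_E+\nu_a+\nu_c$ do not. The
wall must belong to the root $\nu_a-\nu_c$, so $\beta+1\in k\bZ$ and $[\beta]^2=1$. The result is then $\zeta^2$.

Since $\sum_aS_{0,\eta+\nu_a}=[n]S_{0\eta}$, where the sum is over those $a$ with $\eta+\nu_a\in\Lambda_+^k$, and since
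$\sum_\eta S_{0\eta}^2=1$, we obtain
\[
|L|=[n]^2+(\zeta^2-1)\sum_{\pi\text{ exceptional}}S_{0\eta(v_W)}S_{0\eta(v_E)} .
\]
The last sum is positive, because the path $(0,\nu_1,\nu_1+\nu_2)$ is exceptional. So $|L|=[n]^2$ only if $\zeta=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aa} N.~H. Aamand, Chern-Simons theory and the $R$-matrix, arXiv:1905.03263.
\bibitem{BK} B. Bakalov, A. Kirillov Jr., \emph{Lectures on tensor categories and modular functors}, AMS, 2001.
\bibitem{BT} M. Blau, G. Thompson, Derivation of the Verlinde formula from Chern-Simons theory and the $G/G$ model,
Nucl. Phys. B 408 (1993).
\bibitem{BEM} A. Brini, B. Eynard, M. Mari\~no, Torus knots and mirror symmetry, arXiv:1105.2012.
\bibitem{BR} E. Buffenoir, Ph. Roche, Link invariants and combinatorial quantization of Hamiltonian Chern-Simons theory,
arXiv:q-alg/9507001.
\bibitem{CFG} K. Costello, J. Francis, O. Gwilliam, Chern-Simons factorization algebras and knot polynomials,
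arXiv:2602.12412.
\bibitem{EV} P. Etingof, A. Varchenko, Exchange dynamical quantum groups, arXiv:math/9801135.
\bibitem{GU} R. Gelca, A. Uribe, The Weyl quantization and the quantum group quantization of the moduli space of flat
$SU(2)$-connections on the torus are the same, arXiv:math-ph/0201059.
\bibitem{Ha12a} A. Hahn, From simplicial Chern-Simons theory to the shadow invariant I, arXiv:1206.0439.
\bibitem{Ha12b} A. Hahn, From simplicial Chern-Simons theory to the shadow invariant II, arXiv:1206.0441.
\bibitem{Ha15} A. Hahn, Torus knots and the Chern-Simons path integral: a rigorous treatment, arXiv:1508.03804.
\bibitem{Ha18} A. Hahn, The non-Abelian Chern-Simons path integral on $M=\Sigma\times S^1$ in the torus gauge: a review,
arXiv:1805.00248.
\bibitem{dHH} S. de Haro, A. Hahn, Chern-Simons theory and the quantum Racah formula, Rev. Math. Phys. 25 (2013), 1350004.
\bibitem{JMO} M. Jimbo, T. Miwa, M. Okado, Solvable lattice models related to the vector representation of classical simple
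Lie algebras, Comm. Math. Phys. 116 (1988).
\bibitem{LLR} J.~M.~F. Labastida, P.~M. Llatas, A.~V. Ramallo, Knot operators in Chern-Simons gauge theory,
Nucl. Phys. B 348 (1991).
\bibitem{LP} J.~M.~F. Labastida, E. P\'erez, A relation between the Kauffman and the HOMFLY polynomials for torus knots,
arXiv:q-alg/9507031.
\bibitem{MS} A. Morozov, A. Smirnov, Chern-Simons theory in the temporal gauge and knot invariants through the universal
quantum $R$-matrix, arXiv:1001.2003.
\bibitem{NY} A. Neitzke, F. Yan, $q$-nonabelianization for line defects, JHEP 09 (2020).
\bibitem{RT} N. Reshetikhin, V. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups,
Invent. Math. 103 (1991).
\bibitem{Saw} S. Sawin, Quantum groups at roots of unity and modularity, J. Knot Theory Ramifications 15 (2006).
\bibitem{Tu92} V. Turaev, Shadow links and face models of statistical mechanics, J. Differential Geom. 36 (1992).
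\bibitem{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.
\bibitem{We} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. 92 (1988).
\bibitem{Wi} E. Witten, Quantum field theory and the Jones polynomial, Comm. Math. Phys. 121 (1989).
\end{thebibliography}

\end{document}
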